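\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{{\cal H}}
\newcommand{\cv}{{\cal V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{Quantum Probability from Preferences among Bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnum, Caves, Finkelstein, Fuchs, and Schack showed that Deutsch's
decision-theoretic derivation of the quantum probability rule rests on a
hidden symmetry assumption. They recommended instead Gleason's theorem,
which presupposes additive probabilities. We determine what follows when
neither symmetry nor probabilities are assumed. We classify all continuous,
noncontextual orderings of bets that obey de Finetti's qualitative axioms on
a complex Hilbert space of finite dimension $d\ge4$. For even $d$, every such
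ordering is given by the quantum probability rule. For every odd $d\ge3$,
there are orderings that no probability measure represents. This answers a
question of Lehrer and Shmaya.
\end{abstract}

\maketitle

\section{Introduction}

In their examination of Deutsch's derivation of the quantum probability rule
\cite{Deutsch}, Barnum, Caves, Finkelstein, Fuchs, and Schack (BCFFS)
\cite{BCFFS} identify an unstated assumption: exchanging the payoffs of two
outcomes of equal amplitude leaves the value of a game unchanged. They propose
another route, in which classical decision theory supplies probabilities and
Gleason's theorem \cite{Gleason} fixes their form. That theorem says that in
dimension at least three, real or complex, every probability measure on
subspaces that is additive over orthogonal sums comes from a density operator.

This route needs assumptions of its own. With finitely many outcomes, de
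Finetti's axioms for comparing bets \cite{deFinetti} do not guarantee
numerical probabilities \cite{KPS}, and Savage's theorem \cite{Savage} does
not apply, since it needs arbitrarily fine partitions. Moreover, Gleason's
theorem needs the {\it numbers\/} to be independent of the measurement
context, which is more than asking this of the agent's {\it preferences}.

We show in this paper exactly what continuous, noncontextual preferences among
bets imply in finite dimension $d\ge4$. First, in Sec.~\ref{sec:equal}, we
prove that bets on subspaces of equal dimension are always ranked by a trace
rule. Second, in Sec.~\ref{sec:unequal}, we find all the ways in which bets of
unequal dimension can be ranked. In even dimension only the quantum rule
survives. In odd dimension there is one further family, and it contains
orderings that admit no probability measure. Thus, where BCFFS show that one
argument fails, we find the dimensions in which every argument from these
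axioms must fail, and we give a derivation in all the others.

Later decision-theoretic derivations assume more structure. Wallace
\cite{Wallace02,Wallace03} obtains the missing symmetry from Everettian
principles about physically equivalent games, and he also sketches a route
through Gleason's theorem. Other treatments \cite{gambles} begin with gambles
that can be added or mixed. Zhang \cite{Zhang} argues that five standard
derivations all depend on numerical additivity.

The work closest to ours concerns comparative probability on subspaces, a
subject that goes back to Ochs \cite{Ochs}. Mutangadura \cite{Mutangadura}
proved that in {\it infinite\/} dimension a suitably continuous ordering is
represented by a state. In finite dimension, general representation theorems
have assumed cancellation or Archimedean conditions on arbitrarily long lists
of comparisons \cite{LS,FL}. Without such conditions, Lehrer and Shmaya
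\cite{LS} characterized two cases, pure states (in real spaces) and the
uniform measure. They asked whether every continuous ordering that satisfies
their axioms is represented by a quantum measure. The answer is no in every
odd dimension $d\ge3$, real or complex. It is yes in every even complex
dimension $d\ge4$, even with one of their axioms removed.

\section{Bets and decision theory}
\label{sec:bets}

Let $\ch$ be a Hilbert space of finite dimension $d$, complex unless stated
otherwise, and let $\hat\Pi_A$ be the projector onto a subspace $A$. Fix two
payoffs $x_1>x_2$. The {\it bet on $A$\/} pays $x_1$ if the outcome of a
measurement lies in $A$ and $x_2$ otherwise. In the notation of BCFFS it is
the game with utility operator
\begin{equation}
\hat X_A=x_1\hat\Pi_A+x_2(1-\hat\Pi_A)\;.
\label{eq:bet}
\end{equation}
We write $A\preceq B$ if the agent finds the bet on $B$ at least as good as
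the bet on $A$, and we use $\prec$ for strict preference and $\sim$ for a tie.
Attaching preferences to subspaces is our assumption of noncontextuality. We
do not assume that the system has a quantum state.

A {\it betting order\/} is a complete, transitive relation $\preceq$ on the
subspaces of $\ch$ with three properties.
\begin{quote}
{\bf Positivity:} $0\preceq A$ for every $A$, and $0\prec\ch$.

{\bf Independence:} If $C$ is orthogonal to both $A$ and $B$, then
$A\preceq B$ if and only if $A\oplus C\preceq B\oplus C$.

{\bf Continuity:} For each $B$, the sets $\{A:A\prec B\}$ and
$\{A:B\prec A\}$ are open in the norm topology of projectors.
\end{quote}
The first two are de Finetti's axioms, and they imply that $A\preceq B$
whenever $A\subset B$. Independence is the sure-thing principle for bets.
Lehrer and Shmaya also assume separability, which follows from continuity, and
{\it negation}: $A\preceq B$ implies $B^\perp\preceq A^\perp$. Negation is the
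counterpart of Deutsch's zero-sum rule, and we do not assume it.

For a Hermitian operator $\hat Q$ with eigenvalues
$\lambda_1\ge\dots\ge\lambda_d$, put
\begin{equation}
q(A)=\tr(\hat Q\hat\Pi_A)\;.
\end{equation}
On subspaces of dimension $j$ the range of $q$ is $[\alpha_j,\beta_j]$, where
$\alpha_j$ and $\beta_j$ are the sums of the $j$ smallest and the $j$ largest
eigenvalues. A {\it Born order\/} ranks all subspaces by
$\tr(\hat\rho\hat\Pi_A)$ for some density operator $\hat\rho$.

For $d=2m+1$ we define a second family. Choose a Hermitian $\hat Q$ and
continuous, strictly increasing functions $g_1$ on $[\alpha_m,\beta_m]$ and
$g_2$ on $[\alpha_{m+1},\beta_{m+1}]$ such that
\begin{equation}
g_1(s)<g_2(t)\quad\mbox{whenever}\quad s-t\le\beta_{m-1}-\alpha_m\;.
\label{eq:warp}
\end{equation}
The corresponding {\it warped order\/} ranks subspaces of equal dimension by
$q$. It ranks $A$ of dimension $m$ against $B$ of dimension $m+1$ by comparing
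$g_1(q(A))$ with $g_2(q(B))$. In every other case it strictly prefers the
subspace of larger dimension.

\begin{quote}
{\bf Theorem 1:} Let $d\ge4$. If $d$ is even, the betting orders are exactly
the Born orders. If $d$ is odd, they are exactly the Born orders together with
the warped orders.

{\bf Theorem 2:} In every odd dimension $d\ge3$, real or complex, there is a
betting order that satisfies negation and is represented by no probability
measure on subspaces.
\end{quote}

For $d=2$, ranking the one-dimensional subspaces by the product of their three
Bloch coordinates, all strictly between $0$ and $\ch$, gives a betting order
that is not a Born order. Hence for $d\ge2$ the axioms imply the quantum rule
if and only if $d$ is even and at least four.

We use two theorems of Debreu. The first \cite{Debreu64} says that a
continuous, complete, transitive order on a second-countable space is
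represented by a continuous real function. We fix such a function $V$ for the
betting order. The second \cite{Debreu60} concerns such an order on a product
of three intervals. Suppose that each coordinate affects the order, and that
the order induced on any subset of the coordinates does not depend on where
the others are held fixed. Then the order is represented by
$u_1(\xi_1)+u_2(\xi_2)+u_3(\xi_3)$, with continuous $u_i$.

\section{Examination of bets of equal dimension}
\label{sec:equal}

Say that two real functions {\it agree\/} on a pair of points if they rank the
pair in the same way, ties included. They agree on a set if they agree on
every pair in it, and they agree near a point if they agree on a neighborhood
of it. Our goal in this section is the following statement.

\begin{quote}
{\bf Proposition:} If $d\ge4$, there is a Hermitian $\hat Q$ such that $V$ and
$q$ agree on every pair of subspaces of equal dimension.
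\end{quote}

The proof uses only independence and continuity, both of which survive
restriction to a subspace. We begin with $d=4$. The plan is to find one small
open set of bases on which preferences have an additive scale, to show that
this scale is quadratic, and to spread that conclusion over the whole space.

A {\it ray\/} is a subspace of dimension one, which we identify with any unit
vector in it. A {\it plane\/} is a subspace of dimension two; its rays form a
two-sphere. We write $\vee$ for span and $S\ominus a$ for the orthogonal
complement of $a$ within $S$. The function $V^*(A)=-V(A^\perp)$ also satisfies
independence, because $A^\perp=(A\oplus C)^\perp\oplus C$. Let $f$ and $f^*$
be the restrictions of $V$ and $V^*$ to rays, and let $f[S]$ be the compact
interval of values that $f$ takes on the rays of $S$.

For rays $a,b$ in a plane $S$, put $a'=S\ominus a$ and $b'=S\ominus b$. Since
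$a\oplus S^\perp=a'^\perp$, independence gives
\begin{equation}
f(a)\le f(b)\quad\Longleftrightarrow\quad f^*(b')\le f^*(a')\;.
\label{eq:flip}
\end{equation}
Under negation one can replace $f^*$ by $f$; in that form this relation is the
main tool of Ref.~\cite{LS}.

\begin{quote}
{\bf Lemma 1:} Let $x$ be a ray in a plane $S$. Suppose that continuous
functions $f_1,f_2$ agree on every pair of rays close enough to $x$ whose span
is close enough to $S$. If $x$ is not a local extremum of $f_1$ on $S$, or if
$f_1$ is constant, then $f_1$ and $f_2$ agree near $x$.
\end{quote}

\pf A punctured disk is path connected. So in the first case there is a path
of rays in $S$, as close to $x$ as we like but avoiding $x$, whose ends have
values of $f_1$ below and above $f_1(x)$. Fix such a path. For all $y,z$ close
enough to $x$, it contains a ray $r$ with $f_1(r)=f_1(y)$. The path is compact
and avoids $x$, so $y\vee r$ and $z\vee r$ tend to $S$, uniformly in $r$, as
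$y,z\to x$. Hence $f_2(r)=f_2(y)$, and the functions agree on $(r,z)$. They
therefore agree on $(y,z)$. If $f_1$ is constant, any fixed $r\ne x$ in $S$
close to $x$ will do. \done

\begin{quote}
{\bf Lemma 2:} If $f$ agrees with $q$ on a nonempty open set of rays, it
agrees with $q$ on all rays. In particular, taking $\hat Q=0$, if $f$ is
constant on a nonempty open set, it is constant.
\end{quote}

\pf Suppose one of $f,f^*$ agrees with $q$ near a ray $a$, and let
$x\perp a$. If $y,z$ are close to $x$ and span a plane close to $a\oplus x$,
their complements $y',z'$ in that plane are close to $a$. Since
$q(y)+q(y')=q(z)+q(z')$, Eq.~(\ref{eq:flip}) shows that the other of $f,f^*$
agrees with $q$ on $(y,z)$. By Lemma~1 it agrees with $q$ near $x$, provided
that $\hat Q$ is scalar or $\langle x|\hat Q|a\rangle\ne0$. If $x$ is not an
eigenray of $\hat Q$, we can arrange the latter by moving $a$ slightly within
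$x^\perp$.

If $\hat Q$ is scalar, two such steps reach every ray, so $f$ is locally
constant and hence constant. Otherwise let $y$ be any ray that is not an
eigenray. Then $y^\perp$ is not contained in an eigenspace, so the eigenrays
are nowhere dense in it. The rays of $y^\perp$ that are orthogonal to some ray
of the given open set form a nonempty open subset, which thus contains a ray
$x$ that is not an eigenray. Stepping through $x$ shows that $f$ agrees with
$q$ near $y$.

Let $t\in[\lambda_4,\lambda_1]$ not be an eigenvalue. The level set $q=t$
contains no eigenray. After the eigenvector coordinates are rescaled, its
equation is $\|v_+\|=\|v_-\|$, where $v_\pm$ collect the components with
eigenvalues above and below $t$. It is thus the continuous image of a product
of two odd-dimensional spheres, and it is connected. So $f$ has a constant
value on it. Now choose a continuous path of rays $\gamma(t)$ with
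$q(\gamma(t))=t$ for all $t\in[\lambda_4,\lambda_1]$, and put
$\varphi=f\circ\gamma$. Then $f=\varphi\circ q$ on a dense set, hence
everywhere. The continuous function $\varphi$ is strictly increasing near
every point other than the eigenvalues, hence strictly increasing. \done

For a plane $S$, independence allows us to define a function $G$ on
$f[S]\times f[S^\perp]$ by
\begin{equation}
V(x\oplus y)=G\big(f(x),f(y)\big)\;,
\label{eq:G}
\end{equation}
where $x\subset S$ and $y\subset S^\perp$ are rays. It is strictly increasing
in each argument, and it is continuous by compactness. The next lemma frees
$x$ and $y$ from the two planes. This is where four dimensions are needed.

\begin{quote}
{\bf Lemma 3:} Let $a\subset S$ and $b\subset S^\perp$ be rays, with $f(a)$
interior to $f[S]$ and $f(b)$ interior to $f[S^\perp]$. Then Eq.~(\ref{eq:G})
holds for all orthogonal pairs $(x,y)$ close enough to $(a,b)$. The same is
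true with $V^*,f^*$ in place of $V,f$.
\end{quote}

\pf Fix a path of rays in $S$ that avoids $a$ and joins a minimum of $f$ on
$S$ to a maximum. For $(x,y)$ close to $(a,b)$, choose $a_1$ on the path with
$f(a_1)=f(x)$, and choose $b_1\subset S^\perp$ with $f(b_1)=f(y)$. As
$x\to a$, the plane $(x\vee a_1)^\perp$ tends to $S^\perp$, uniformly in
$a_1$. It therefore contains a ray $b_2$ with $f(b_2)=f(y)$ once $(x,y)$ is
close enough to $(a,b)$. Three uses of independence give
\begin{equation}
x\oplus y\sim x\oplus b_2\sim a_1\oplus b_2\sim a_1\oplus b_1\;,
\end{equation}
and Eq.~(\ref{eq:G}) applies to the last subspace. \done

A {\it frame\/} is an ordered orthonormal basis $(e_1,e_2,e_3,e_4)$.

\begin{quote}
{\bf Lemma 4:} If $f$ is not constant, there are continuous, strictly
increasing functions $u_i$ such that $\sum_{i=1}^4u_i(f_i(e_i))=0$ on a
nonempty open set of frames. Here $f_1=f_2=f_3=f$ and $f_4=f^*$.
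\end{quote}

\pf An {\it $(i,j)$ arc\/} is a path of frames obtained by a real rotation of
$e_i$ and $e_j$ in their plane, with the other two vectors held fixed.

{\it Step 1.} Every nonempty open set of frames contains an $(i,j)$ arc on
which $f(e_i)$ is not constant. Otherwise, for a frame in the set, we would
have $f(e_i\cos\theta+w\sin\theta)=f(e_i)$ for all small $\theta>0$ and all
unit $w\perp e_i$ near $e_j$. These rays fill an open set, contrary to
Lemma~2.

A function on a sphere has only countably many local extreme values, since
each is its maximum or minimum on some member of a countable base. The arc
therefore contains a frame at which $e_i$ is not a local extremum of $f$ on
the plane $e_i\oplus e_j$.

{\it Step 2.} At such a frame $f(e_i)$ is interior to $f[e_i\oplus e_j]$,
which is an open condition. Applying Step~1 to each ordered pair in turn, we
find a frame at which it holds for all $i\ne j$. By Eq.~(\ref{eq:flip}) it
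then holds for $f^*$ as well. Lemma~3 gives a neighborhood $O$ of this frame
on which
\begin{equation}
V(e_i\oplus e_j)=G_{ij}\big(f(e_i),f(e_j)\big)\;,\qquad
V^*(e_i\oplus e_j)=G^*_{ij}\big(f^*(e_i),f^*(e_j)\big)\;.
\label{eq:Gij}
\end{equation}
Each $G_{ij}$ and $G^*_{ij}$ is continuous on a compact rectangle and strictly
increasing in both arguments.

{\it Step 3.} Fix $i\le3$. By Step~1 there is a frame in $O$ at which $e_i$ is
not a local extremum of $f$ on $S=e_i\oplus e_4$. Let $y,z$ be close to $e_i$
and span a plane close to $S$, with complements $y',z'$ in that plane. Since
$y\oplus y'=z\oplus z'$, Eq.~(\ref{eq:Gij}) gives
$G_{i4}(f(y),f(y'))=G_{i4}(f(z),f(z'))$. Thus $f(y)\le f(z)$ is equivalent to
$f(z')\le f(y')$, and by Eq.~(\ref{eq:flip}) to $f^*(y)\le f^*(z)$. By
Lemma~1, $f$ and $f^*$ agree on a connected neighborhood of $e_i$. There
$f^*=\chi_i\circ f$, where $\chi_i$ is a strictly increasing map of an
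interval onto an interval and so is continuous. Shrinking $O$ for $i=1,2,3$ in
turn, we obtain $f^*(e_i)=\chi_i(f(e_i))$ throughout $O$.

Put $\xi_i=f_i(e_i)$. The identity $V(A)+V^*(A^\perp)=0$ now gives, on $O$,
\begin{equation}
G_{ij}(\xi_i,\xi_j)+G^*_{l4}\big(\chi_l(\xi_l),\xi_4\big)=0\;,
\qquad\{i,j,l\}=\{1,2,3\}\;.
\label{eq:web}
\end{equation}

{\it Step 4.} The values of $(\xi_1,\xi_2,\xi_3)$ on $O$ cover an open box. To
see this, put $O_4=O$, and for $i=3,2,1$ in turn choose an $(i,4)$ arc in
$O_{i+1}$ on which $\xi_i$ is not constant. There are a neighborhood $O_i$ of
its initial frame and an open interval $I_i$ such that the same rotation,
started anywhere in $O_i$, stays in $O_{i+1}$ and carries $\xi_i$ across
$I_i$. Starting in $O_1$, we can therefore set $\xi_1$, then $\xi_2$, then
$\xi_3$ to any values in $I_1$, $I_2$, $I_3$. Each rotation leaves the other
two of these numbers unchanged.

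{\it Step 5.} On this box Eq.~(\ref{eq:web}) determines
$\xi_4=K(\xi_1,\xi_2,\xi_3)$. The function $K$ is strictly decreasing in each
argument. It is continuous, being bounded and having a closed graph. For any
fixed $\xi_l$, the function $-K$ ranks the pairs $(\xi_i,\xi_j)$ as $G_{ij}$
does. Debreu's second theorem therefore shows that $-K$ agrees with a sum
$u_1(\xi_1)+u_2(\xi_2)+u_3(\xi_3)$ of continuous, strictly increasing
functions. This sum equals $-u_4(K)$, where $u_4$ is a strictly increasing map
of an interval onto an interval and so is continuous. The frames of $O$ with
$(\xi_1,\xi_2,\xi_3)$ in the box form the required open set. \done

We now need a local form of Gleason's theorem. Montina and Wolf \cite{MW}
proved one by differentiation. We give a short proof, along similar lines, of
the version we use.

\begin{quote}
{\bf Lemma 5:} If continuous functions $h_i$ of rays satisfy
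$\sum_ih_i(e_i)=0$ on a nonempty open set of frames, then $h_1=q$ on a
nonempty open set of rays, for some Hermitian $\hat Q$.
\end{quote}

\pf Pass to a connected open set $O$ of frames whose closure lies in the given
set. Average $h_i(Ua)$ over unitaries $U$, with a smooth weight concentrated
near the identity. The averages are smooth, satisfy the same identity on $O$,
and converge to the $h_i$. The functions $q$ form a finite-dimensional space,
so it suffices to treat smooth $h_i$.

Extend $h_i$ to vectors by $F_i(v)=\|v\|^2h_i(v/\|v\|)$. For $j=2,3$ define
\begin{equation}
D_j=\sum_\mu\left(e_j^\mu\frac{\partial}{\partial e_1^\mu}
-\bar e_1^\mu\frac{\partial}{\partial\bar e_j^\mu}\right)\;,
\end{equation}
where $\mu$ labels components. At a frame, $D_j$ annihilates every inner
product $\langle e_k|e_l\rangle$. Its real and imaginary parts are therefore
tangent to the manifold of frames, and we may apply $D_3D_2$ to
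$\sum_iF_i(e_i)=0$. The operator $D_2$ annihilates the terms $i=3,4$. It turns
the term $i=2$ into a function of $\bar e_1$, $e_2$, and $\bar e_2$ alone,
which $D_3$ annihilates. What remains is
\begin{equation}
M(e_2,e_3)\equiv\sum_{\mu,\sigma}e_2^\mu e_3^\sigma\,
\frac{\partial^2F_1}{\partial v^\mu\partial v^\sigma}(e_1)=0\;.
\end{equation}

Replace $(e_2,e_3)$ by $(e_2+\zeta e_3,\,e_3-\bar\zeta e_2)$, normalized. This
gives $\zeta M(e_3,e_3)=\bar\zeta M(e_2,e_2)$ for all small complex $\zeta$,
so $M(e_2,e_2)=0$. With $e_1$ fixed, $e_2$ ranges over an open set of unit
vectors in $e_1^\perp$, so the symmetric bilinear form $M$ vanishes on
$e_1^\perp$. Differentiating Euler's identity
$\sum_\mu v^\mu\partial F_1/\partial v^\mu=F_1$ gives $M(e_1,\cdot)=0$. Hence
$M=0$.

Thus all the derivatives $\partial^2F_1/\partial v\,\partial v$ vanish on a
connected open cone, and so do their conjugates. Every third derivative of
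$F_1$ then vanishes, so $F_1$ is a polynomial of degree at most two. Since
$F_1(\zeta v)=|\zeta|^2F_1(v)$, it is a Hermitian form. \done

\noindent{\it Proof of the Proposition: } We first treat rays. If $f$ is
constant, take $\hat Q=0$. Otherwise, for $d=4$, Lemmas 4 and~5 give
$u_1\circ f=q$ on an open set, and Lemma~2 extends the agreement to all rays.

For general $d$, let $p$ and $n$ be rays at which $f$ is largest and smallest,
and let $S=p\vee n$. On each four-dimensional $W\supset S$, the function $f$
agrees with some $q_W$, which we normalize to have maximum $1$ and minimum
$0$. Then $p$ and $n$ are eigenrays with eigenvalues $1$ and $0$, so
\begin{equation}
q_W(a)=|\langle p|a\rangle|^2\quad\mbox{for }a\subset S\;.
\label{eq:ruler}
\end{equation}
Every ray is tied with a ray of $S$. The functions $q_W$ are therefore
restrictions of a single function $q$, and $q$ agrees with $f$. Any two
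vectors lie in some $W$, so $\|v\|^2q(v/\|v\|)$ is the square of a seminorm
that obeys the parallelogram law. It is therefore a Hermitian form \cite{JvN}.
The reasoning behind Eq.~(\ref{eq:ruler}) also shows, in any real or complex
dimension, that the ranking of rays determines $\hat Q$ up to a positive
factor and an added multiple of the identity.

Next let $S,T$ be orthogonal planes, on neither of which $q$ is constant. For
rays $x\subset S$ and $y\subset T$, write $V(x\oplus y)=\Gamma(q(x),q(y))$. We
claim that $\Gamma(s,t)$ depends only on $s+t$. Let $(s,t)=(q(a),q(b))$ be an
interior point of its rectangle. By Lemma~3 the formula for $V$ holds for all
orthogonal pairs in $W=S\oplus T$ near $(a,b)$. Among the rays $y$ of
$W\ominus a$ near $b$, those with $q(y)=t$ form a real hypersurface, because
$b$ is not an extremum on $T$. Those with $\langle a|\hat Q|y\rangle=0$ have
real codimension two, because $a$ is not an extremum on $S$. So we can choose
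$y$ near $b$ with $q(y)=t$ and $\langle a|\hat Q|y\rangle\ne0$. Rotating $a$
and $y$ within their own plane leaves $V$ unchanged and produces the values
$(s+\epsilon,t-\epsilon)$ for all small $\epsilon$. Thus $\Gamma$ is locally
constant along the lines of constant $s+t$ in the open rectangle. The claim
follows by continuity.

Finally let $A$ and $B$ have equal dimension. The singular-value decomposition
gives orthonormal bases $\{a_i\}$ and $\{b_i\}$ of them with
$\langle a_i|b_j\rangle=0$ for $i\ne j$, so the spaces $S_i=a_i\vee b_i$ are
mutually orthogonal. Suppose $q(a_i)>q(b_i)$ and $q(a_j)<q(b_j)$. Move $a_i$
within $S_i$ and $a_j$ within $S_j$, keeping $q(a_i)+q(a_j)$ fixed, until one
of the two gaps closes. By the claim and independence, this changes neither
$V(A)$ nor $q(A)$. After finitely many such moves, no two of the differences
$q(b_i)-q(a_i)$ have opposite signs. Replacing the $a_i$ by the $b_i$ one at a
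time then shows, by independence, that $V(B)-V(A)$ has the sign of
$q(B)-q(A)$. \done

\section{Examination of bets of unequal dimension}
\label{sec:unequal}

The Proposition leaves us free to add a multiple of the identity to $\hat Q$.
We now ask whether this one constant can account for all comparisons between
different dimensions.

\medskip
\noindent{\it Proof of Theorem 1: } Take a betting order, and put
$k=\lfloor d/2\rfloor-1$, so that $2k+1<d$. Let $A$ and $B$ have dimensions
$j$ and $j+1$, with $2j+1\ne d$. If $j\le k$, we can add to both a common
orthogonal subspace of dimension $k-j$. If $j>k$, then
$\dim(A\cap B)\ge2j+1-d\ge j-k$, and we can remove a common subspace of
dimension $j-k$. Neither operation changes the preference or the difference
$q(A)-q(B)$. This {\it reduction\/} takes every comparison of consecutive
dimensions to the dimensions $(k,k+1)$, except for the middle pair $(m,m+1)$
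when $d=2m+1$. Note that $k=m-1$ in that case.

Let $\phi_1,\dots,\phi_d$ be orthonormal eigenvectors of $\hat Q$, in order of
decreasing eigenvalue. Let $A_+$ be the span of the first $k$ and $B_-$ the
span of the last $k+1$. These are a best subspace of dimension $k$ and a worst
subspace of dimension $k+1$. Put $W_0=A_+\oplus B_-$. For odd $d$, the space
$W_0^\perp$ is spanned by $\phi_m$ and $\phi_{m+1}$.

{\it Case 1: $A_+\prec B_-$.} By the reduction and monotonicity under
inclusion, the larger dimension is always strictly preferred, except possibly
in the middle pair. For even $d$ the order is then represented by $\hat Q+c$
for large $c$, so it is a Born order.

For odd $d$, write $V=g_1\circ q$ in dimension $m$ and $V=g_2\circ q$ in
dimension $m+1$. Let $s$ and $t$ lie in the domains of $g_1$ and $g_2$, with
$s-t\le\beta_{m-1}-\alpha_m$. Since $s-\beta_{m-1}\le\lambda_m$ and
$t-\alpha_m\ge\lambda_{m+1}$, there is an $r\in[\lambda_{m+1},\lambda_m]$ with
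$s-\beta_{m-1}\le r\le t-\alpha_m$. For a ray $a\subset W_0^\perp$ with
$q(a)=r$, independence gives
\begin{equation}
g_1(s)\le V(A_+\oplus a)<V(B_-\oplus a)\le g_2(t)\;.
\end{equation}
This is Eq.~(\ref{eq:warp}), so the order is warped.

{\it Case 2: $B_-\preceq A_+$.} The ranges of $V$ in dimensions $k$ and $k+1$
overlap in the interval $J=[V(B_-),V(A_+)]$. For $\nu\in J$, let $s(\nu)$ and
$t(\nu)$ be the values of $q$ on the subspaces of these two dimensions that
have $V=\nu$. Both functions are continuous. We claim that $s-t$ is constant.

We may suppose that $J$ has an interior point $\nu$, in which case $\hat Q$ is
not scalar. The subspaces of $W_0$ attain all of $J$ in both dimensions: in
dimension $k$ they include $A_+$ and a subspace of $B_-$, and in dimension
$k+1$ they include $B_-$ and a space containing $A_+$. Hence for every $W$ in
some connected neighborhood of $W_0$, and every $\nu'$ in some neighborhood of
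$\nu$, the space $W$ contains subspaces of both dimensions with $V=\nu'$.
Adding $W^\perp$ to them gives a tie between subspaces with $q$ values
\begin{equation}
s(\nu')+q(W^\perp)\quad\mbox{and}\quad t(\nu')+q(W^\perp)\;.
\end{equation}
The function $q(W^\perp)$ is real analytic and not constant, so its values on
the neighborhood fill an interval of positive length. For $\nu'$ close to
$\nu$ we can therefore choose $W,W'$ with
$s(\nu)+q(W^\perp)=s(\nu')+q(W'^\perp)$. By the Proposition, the smaller
members of the two ties are tied with each other. So are the larger members,
whence $t(\nu)+q(W^\perp)=t(\nu')+q(W'^\perp)$. Thus $s-t$ is locally constant
in the interior of $J$, and it equals a constant $c$ on $J$.

Replace $\hat Q$ by $\hat Q+c$, so that $s=t$ on $J$. For any $A,B$ of
dimensions $k,k+1$, the closed interval between $V(A)$ and $V(B)$ meets $J$.
It therefore contains the value of a tie $A'\sim B'$ of the same dimensions,
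and $q(A')=q(B')$. Comparing $A$ with $A'$ and $B'$ with $B$ shows that $V$
and $q$ agree on $(A,B)$. By the reduction they agree in all consecutive
dimensions other than the middle pair. The dimensions $(0,1)$ and positivity
give $\hat Q\ge0$.

Now consider the middle pair. The space $W_0$ contains ties of dimensions
$(m-1,m)$ with every common $q$ value in $[\alpha_m,\beta_{m-1}]$. Adding a
ray of $W_0^\perp$ gives ties of dimensions $(m,m+1)$ with every common $q$
value in
\begin{equation}
[\alpha_m+\lambda_{m+1},\,\beta_{m-1}+\lambda_m]=[\alpha_{m+1},\beta_m]\;.
\end{equation}
These run from the worst subspace of dimension $m+1$ to the best of dimension
$m$, so they cover the whole overlap of the two ranges of $V$. The argument of
the preceding paragraph then gives agreement for the middle pair too.

Let $A,B$ be arbitrary, with $\dim A<\dim B$, and suppose $V(B)\le V(A)$. Each
intermediate dimension has a subspace inside $B$ and a subspace containing
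$A$. By connectedness it has one with $V=V(A)$. Passing along this chain shows
that $V$ and $q$ agree on $(A,B)$. Because $\hat Q\ge0$, the same argument
with $V$ and $q$ exchanged applies if $q(B)\le q(A)$. In the only remaining
case, both functions rank $B$ strictly higher. Finally, $0\prec\ch$ gives
$\tr\hat Q>0$, and the order is the Born order of
$\hat\rho=\hat Q/\tr\hat Q$.

{\it Converse.} Born orders plainly satisfy the axioms. A warped order, with
any $m\ge1$ and over either field, is represented by a continuous function:
use $g_1\circ q$ and $g_2\circ q$ in the middle dimensions, and $q$ plus
widely spaced constants in the others. Positivity is clear, as is independence
when $\dim A=\dim B$.

If subspaces $A,B$ of dimensions $m,m+1$ share a ray, removing it shows that
$q(A)-q(B)\le\beta_{m-1}-\alpha_m$. Then $A\prec B$ by Eq.~(\ref{eq:warp}).
Now let $\dim A<\dim B$, and let $C\ne0$ be orthogonal to both. If $(A,B)$ is
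a middle pair, it lies in a space of dimension at most $2m$ and so shares a
ray. If $(A\oplus C,B\oplus C)$ is a middle pair, it shares $C$. In every case
$A\prec B$ and $A\oplus C\prec B\oplus C$, so independence holds. \done

\noindent{\it Proof of Theorem 2: } Let $d=2m+1$, and let $\hat Q$ be a
projector of rank $m$. In both middle dimensions the range of $q$ is $[0,m]$,
and $\beta_{m-1}-\alpha_m=m-1$. Put
\begin{equation}
g_1(s)=s^2-\kappa\;,\qquad g_2(t)=\kappa-(m-t)^2\;,\qquad
2\kappa=m^2+(m-\tfrac12)^2\;.
\end{equation}
If $s-t\le m-1$, then $s$ and $m-t$ lie in $[0,m]$ and sum to at most $2m-1$.
Hence $s^2+(m-t)^2\le m^2+(m-1)^2<2\kappa$. So Eq.~(\ref{eq:warp}) holds, and
the warped order is a betting order. It satisfies negation, because
$q(A^\perp)=m-q(A)$ and $g_2(m-s)=-g_1(s)$.

Suppose a probability measure represented it. By Gleason's theorem and the
remark following Eq.~(\ref{eq:ruler}), its density operator would be a
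positive multiple of $\hat Q+c$. Every tie between the middle dimensions would
then have $s-t=c$. But there are ties at $(s,t)=(m,\frac12)$ and at
$(s,t)=(\sqrt\kappa,m-\sqrt\kappa)$. Their values of $s-t$ differ, since
$4\kappa>(2m-\frac12)^2$. \done

\section{Conclusion}

We have seen that the quantum rule can fail for $d\ge4$ in only one way. A
generic pair of subspaces of dimensions $m$ and $m+1$ in a space of dimension
$2m+1$ has no common ray and no common orthogonal ray. Independence then says
nothing directly about the pair, and the warped orders exploit this freedom.

The example with $d=3$ bears on the route proposed by BCFFS. De Finetti's
axioms do yield probabilities when there are at most four outcomes \cite{KPS}.
This agent therefore has probabilities for each measurement separately, and
has noncontextual preferences, yet has no noncontextual probabilities. The
hypothesis of Gleason's theorem is thus strictly stronger than its qualitative
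counterpart. One auxiliary qubit removes the difference.

\begin{quote}
{\bf Corollary 1:} For any finite $d\ge2$, an ordering of the subspaces of
$\ch$ is a Born order if and only if it extends to a betting order on
$\ch\otimes\mathbb C^2$, with $A$ identified with $A\otimes\mathbb C^2$.
\end{quote}

\pf The joint dimension is even and at least four, so an extension is a Born
order. Its reduced density operator represents the original ordering.
Conversely, the Born order of $\hat\rho$ extends to that of any product state
$\hat\rho\otimes\hat\sigma$. \done

The warped orders are also excluded by a single outcome that the agent regards
as impossible, as in Deutsch's setting.

\begin{quote}
{\bf Corollary 2:} If $d\ge4$ and a betting order ties some ray with $0$, it
is the Born order of a unique $\hat\rho$. If $\psi^\perp\sim0$, then
$\hat\rho=\ket\psi\langle\psi|$.
\end{quote}

\pf A warped order strictly prefers every ray to $0$, so the order is a Born
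order. The ranking of rays, the tie with $0$, and normalization fix
$\hat\rho$. If $\psi^\perp\sim0$, then $\hat\rho$ vanishes on $\psi^\perp$.
\done

Lehrer and Shmaya proved the pure-state case for real spaces, assuming
negation and with separability in place of continuity. This case supplies the
step that BCFFS found missing. Suppose Deutsch's values
$\cv(\ket\psi;\hat X_A)$ define a betting order, with $d\ge4$. The bet on
$\psi^\perp$ is certain to lose, so the value is a strictly increasing
function of $\langle\psi|\hat\Pi_A|\psi\rangle$. When $\ket\psi$ has equal
amplitudes in $A$ and $A^\perp$, the bets on the two have equal value, which
is the hidden assumption, Eq.~(13) of Ref.~\cite{BCFFS}. By
Eq.~(\ref{eq:bet}), $\hat X_{A^\perp}=x_1+x_2-\hat X_A$. Deutsch's
displacement and zero-sum properties then give his pivotal value
$(x_1+x_2)/2$.

These results have limits. Noncontextuality of preferences is a substantive
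assumption, which we have not derived. Continuity cannot simply be dropped, as
the lexicographic orders of Ref.~\cite{LS} show. Our proof of Theorem~1 uses
complex scalars, and we have classified the betting orders neither for real
spaces nor for $d=3$. Within these limits, the additive probabilities that
Gleason's theorem takes as given follow from a ranking of bets, along with the
density operator and the quantum rule.

\end{document}
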